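\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[total={155mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{SA}{Standing Assumption}

\newcommand{\with}{\mathbin{\&}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cote}{\rightarrowtail}
\newcommand{\act}{\triangleright}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\sy}{{\sf y}}
\newcommand{\sd}{{\sf d}}
\newcommand{\sub}{{\rm sub}}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\op}{{\rm op}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
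\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\up}{{\uparrow}}
\newcommand{\QOrd}{\sQ\text{-}{\sf Ord}}
\newcommand{\conlat}{\sQ\text{-}{\sf ConLat}}
\newcommand{\Cont}{\sQ\text{-}{\sf Cont}}
\setlist[enumerate]{itemsep=0pt}

\begin{document}

\title{Continuous $\sQ$-lattices, injective spaces and function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By classical theorems of Scott, Day and Wyler, continuous lattices are the injective $T_0$ spaces, they are the algebras of the filter monad, and they form a cartesian closed category. This paper determines what becomes of these theorems under enrichment in a quantale $\sQ$. For every quantale and every saturated class $\Phi$ of weights, the $\Phi$-continuous $\sQ$-lattices are exactly the separated injective objects among the spaces whose neighborhood systems lie in $\Phi$. In particular, for every continuous t-norm, the continuous $[0,1]$-lattices are exactly the separated injective fuzzy topological spaces with conical neighborhood systems. For every continuous quantale, continuous $\sQ$-lattices are the algebras of an explicit monad of round filters; this answers a question of Yu and Zhang. Cartesian closedness does depend on the quantale. For a continuous t-norm it holds if and only if every Archimedean summand either ends at $1$ or is immediately followed by a \L ukasiewicz summand.
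\end{abstract}

\section{Introduction}

Open sets of a topological space $X$ are upper sets of its specialization order $\Omega X$, but as a rule the order does not tell which upper sets are open. Scott \cite{Scott72} found an important class of spaces for which it does. Write $\Sigma$ for the passage from an ordered set to its Scott topology. Then a $T_0$ space $X$ is injective precisely when
\[\Omega X\ \text{is a continuous lattice}\quad\text{and}\quad X=\Sigma\Omega X.\]
In the same paper Scott showed that continuous lattices have continuous function spaces, and used this to solve the equation $X\cong X^X$. Soon afterwards Day \cite{Day} and Wyler \cite{Wyler} identified continuous lattices with the algebras of the filter monad. Much of domain theory \cite{Gierz} rests on these three theorems.

When the two truth values are replaced by a quantale $\sQ$, there is an established notion of continuous $\sQ$-lattice, in which forward Cauchy weights take the place of ideals. It has been unclear whether the three theorems come along. For $\sQ=([0,1],\with,1)$ with $\with$ a continuous t-norm, Yu and Zhang \cite{YZ} tested the first one on $[0,1]$-approach spaces. They proved that every separated injective $[0,1]$-approach space comes from a continuous $[0,1]$-lattice, and that the converse fails, for instance for the product and the G\"odel t-norms. They also proved that continuous $[0,1]$-lattices are monadic over sets if $\with$ satisfies a certain condition (S), and left the general case open. The obvious candidate for the monad, the saturated prefilter construction, is a monad only under (S) \cite{LZZ21}.

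In this paper we show that injectivity and monadicity hold for every continuous t-norm, and far beyond, and we find the exact range of the function space theorem.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Injectivity} (Theorem \ref{scott}). Let $\sQ$ be any quantale and $\Phi$ any saturated class of weights. Call a space a $\Phi$-space if its neighborhood systems belong to $\Phi$. A separated $\Phi$-space $X$ is injective if and only if $\Omega X$ is a $\Phi$-continuous $\sQ$-lattice and $X=\Sigma\Omega X$. The same holds for forward Cauchy weights over any meet continuous quantale. The spaces are then not approach spaces but, for integral $\sQ$, the CNS spaces of Lai and Zhang \cite{LZ18}.
\item \emph{Monadicity} (Theorem \ref{monadic}). For every continuous quantale, continuous $\sQ$-lattices are monadic over sets and over $\sQ$-ordered sets. The free ones are lattices of round filters. The condition (S) turns out to govern something else, namely the existence of enough injectives (Corollary \ref{enough}).
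\item \emph{Function spaces} (Theorem \ref{ccc}). For a continuous t-norm, continuous $[0,1]$-lattices form a cartesian closed category if and only if each summand $[p,q]$ of the t-norm with $q<1$ is immediately followed by a \L ukasiewicz summand. In that case each of them is a retract of a solution of $X\cong X^X$.
\end{enumerate}

Some comments on earlier work are in order. Continuity relative to a class of weights is due to Hofmann and Waszkiewicz \cite{HW}. Versions of Scott's injectivity theorem were obtained by Jankowski \cite{Jan} for certain closure spaces and by Yao \cite{Yao} for frames with flat ideals. Injective approach spaces were characterized by Hofmann \cite{Hof} and by Gutierres and Hofmann \cite{GH}. Our proof of (1) adapts Scott's extension formula and the method of retracting a filter space, as used in \cite{Esc,Hof}.

Monadicity is known for frames with flat ideals \cite{YYP} and for injective approach spaces \cite{Hof}. For continuous $[0,1]$-lattices, the proofs in \cite{LZ20,YZ} rely on a distributive law that exists only under (S). We use no such law.

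As to function spaces, cartesian closedness is known for injective approach spaces (see \cite{GH}) and for frame-valued continuous lattices with flat ideals \cite{LiuZhao}. With forward Cauchy weights over a continuous t-norm, the picture so far has been largely negative. Yoneda complete $[0,1]$-ordered sets are cartesian closed only for the G\"odel t-norm \cite{LZ16}. Chen and Yang \cite{CY} recently proved the same for their quantitative FS-domains, and showed that $[0,1]$-domains are never cartesian closed. The t-norms in (3) include the G\"odel, product and \L ukasiewicz t-norms, and many that fail (S).

\section{Complete $\sQ$-lattices and classes of weights}

This section collects the notions we need. Our notation agrees with \cite{YZ}.

A \emph{quantale} $\sQ=(\sQ,\with,k)$ is always commutative and unital, with bottom $0$, top $1$ and implication $\ra$. It is \emph{integral} if $k=1$. It is \emph{continuous}, or \emph{meet continuous}, if its underlying lattice is. We write $\ll$ for the way below relation of a complete lattice.

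A continuous t-norm makes $[0,1]$ an integral continuous quantale, in which $s\ll r$ means that $s<r$ or $s=0$. We use its ordinal sum decomposition \cite{KMP}. If an idempotent lies between $x$ and $y$, then $x\with y=\min\{x,y\}$. Each non-idempotent lies inside a unique interval $[p,q]$ with idempotent endpoints on which $\with$ is isomorphic to the product or to the \L ukasiewicz t-norm. These intervals are the \emph{summands}. The \emph{condition (S)} says that every \L ukasiewicz summand begins at $0$.

A \emph{$\sQ$-ordered set} is a set $X$ with values $X(x,y)\in\sQ$ such that $k\leq X(x,x)$ and $X(y,z)\with X(x,y)\leq X(x,z)$. Its underlying order $X_0$ is given by $x\leq y\iff k\leq X(x,y)$, and $X$ is \emph{separated} if this order is antisymmetric. A \emph{$\sQ$-functor} is a map with $X(x,y)\leq Y(fx,fy)$. These form the category $\QOrd$. We write $f\dashv g$ if $Y(fx,y)=X(x,gy)$ for all $x,y$. Any subset of $\sQ^X$ is $\sQ$-ordered by
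\[\sub(\lambda,\mu)=\bw_{x\in X}\lambda(x)\ra\mu(x).\]

A \emph{weight} of $X$ is a map $\phi\colon X\lra\sQ$ with $\phi(y)\with X(x,y)\leq\phi(x)$. A \emph{coweight} of $X$ is a weight of $X^\op$. The weights form a $\sQ$-ordered set $\CP X$, and $\sy(x)=X(-,x)$ satisfies $\sub(\sy x,\phi)=\phi(x)$. A $\sQ$-functor $f\colon X\lra Y$ sends $\phi$ to the weight $f^\ra\phi=\bv_x\phi(x)\with Y(-,fx)$, and $\sub(f^\ra\phi,\psi)=\sub(\phi,\psi\circ f)$. A \emph{supremum} of $\phi$ is an element with $X(\sup\phi,y)=\sub(\phi,\sy y)$ for all $y$. A \emph{complete $\sQ$-lattice} is a separated $\sQ$-ordered set in which all weights have suprema.

\begin{prop}[{\cite{Stubbe}}]\label{modules}
\begin{enumerate}[label=\rm(\roman*)]
\item Complete $\sQ$-lattices are the same as $\sQ$-modules, that is, complete lattices with a unital and associative action $\otimes$ of $\sQ$ that preserves joins in each variable. The $\sQ$-order, the tensors $r\otimes x$ and the cotensors $r\cote y$ are related by
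\[r\leq X(x,y)\iff r\otimes x\leq y\iff x\leq r\cote y,\]
and $\sup\phi=\bv_x\phi(x)\otimes x$. If $X$ is a complete $\sQ$-lattice then so is $X^\op$, with tensors and cotensors exchanged.
\item A map between complete $\sQ$-lattices is a $\sQ$-functor if and only if it is monotone and $r\otimes f(x)\leq f(r\otimes x)$ always holds. It is a right adjoint if and only if it preserves meets and cotensors. Two $\sQ$-functors that are adjoint for the underlying orders are adjoint.
\item In a complete $\sQ$-lattice, a subset closed under meets and cotensors, or under joins and tensors, is a complete $\sQ$-lattice. So is every retract in $\QOrd$.
\end{enumerate}
\end{prop}

For a map $f\colon I\lra X$ into a complete $\sQ$-lattice and $\lambda\in\sQ^I$, put
\begin{equation}\label{limit}
\langle\lambda,f\rangle=\bw_{i\in I}\lambda(i)\cote f(i),\qquad\text{so that}\qquad X(x,\langle\lambda,f\rangle)=\sub(\lambda,X(x,f-)).
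\end{equation}

\begin{defn}
A \emph{class of weights} $\Phi$ assigns to each $\sQ$-ordered set $A$ a subset $\Phi A\subseteq\CP A$ containing $\sy(A)$, in such a way that $f^\ra(\Phi A)\subseteq\Phi B$ for each $\sQ$-functor $f\colon A\lra B$. It is \emph{saturated} if
\[\bv_{x\in X}\phi(x)\with F(x)\in\Phi A\]
for all $\phi\in\Phi X$ and all $\sQ$-functors $F\colon X\lra\Phi A$. It is \emph{admissible} if this holds whenever $X$ and $A$ are complete $\sQ$-lattices.
\end{defn}

A net $\{x_i\}$ in $X$ is \emph{forward Cauchy} if the elements $\varepsilon_i=\bw_{l\geq j\geq i}X(x_j,x_l)$ satisfy $\bv_i\varepsilon_i\geq k$. The weights $\bv_i\bw_{j\geq i}X(-,x_j)$ generated by such nets are the \emph{forward Cauchy weights}; they form the set $\CD X$. For a directed subset $D$ of $X_0$ we write $\phi_D=\bv_{d\in D}X(-,d)$. The next lemma is essentially contained in \cite[Section 4]{LZ20}; we prove it because we assume less about $\sQ$.

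\begin{lem}\label{cauchy}
$\CD$ is a class of weights. If $X$ is a complete $\sQ$-lattice, then $\CD X$ consists of the weights $\phi_D$, and $\sup\phi_D=\bv D$. If $\sQ$ is meet continuous, then $\CD$ is admissible.
\end{lem}

\begin{proof}
Let $\phi$ be generated by $\{x_i\}$, let $f\colon X\lra Y$ be a $\sQ$-functor, and let $\psi$ be generated by $\{fx_i\}$. Clearly $f^\ra\phi\leq\psi$. Since $\phi(x_i)\geq\varepsilon_i$, we have $f^\ra\phi\geq\bv_i\varepsilon_i\with\bw_{j\geq i}Y(-,fx_j)$. Both factors increase with $i$, so this is at least $\psi$. Thus $\CD$ is a class of weights.

A directed set is a forward Cauchy net. Conversely, if $X$ is complete, then $\phi=\phi_D$ for $D=\{\bw_{j\geq i}x_j\}_i$. The formula for $\sup\phi_D$ follows from the definition.

Let $\sQ$ be meet continuous, $A$ complete and $\psi\in\CD A$. Then $\psi(a\vee b)=\psi(a)\wedge\psi(b)$, so $D(\psi)=\{a\mid\psi(a)\geq k\}$ is directed, and $\psi=\phi_{D(\psi)}$. For a $\sQ$-functor $F\colon X\lra\CD A$ and a directed set $E\subseteq X$, the weight $\bv_x\phi_E(x)\with F(x)=\bv_{e\in E}F(e)$ is therefore generated by the directed set $\bigcup_{e\in E}D(Fe)$.
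\end{proof}

Hence a $\sQ$-functor between complete $\sQ$-lattices preserves suprema of forward Cauchy weights if and only if it preserves directed joins. We then call it \emph{Scott continuous}.

\begin{defn}
A complete $\sQ$-lattice $X$ is \emph{$\Phi$-continuous} if $\sup\colon\Phi X\lra X$ has a left adjoint $\sd$, that is,
\[\sub(\sd x,\phi)=X(x,\sup\phi)\qquad(x\in X,\ \phi\in\Phi X).\]
We put $w(a,x)=\sd(x)(a)$. A \emph{continuous $\sQ$-lattice} is a $\CD$-continuous one.
\end{defn}

Taking $\phi=\sy y$ shows that $\sup\sd x=x$. Hence $w(a,x)\leq X(a,x)$ and $\sub(\sd x,\sd y)=X(x,y)$.

\section{$\Phi$-spaces}

In this section and the next, $\sQ$ is any quantale and $\Phi$ is an admissible class of weights.

A \emph{$\sQ$-interior space} is a set $X$ with a set $\CO X\subseteq\sQ^X$ of \emph{open sets} that is closed under arbitrary joins and under $u\mapsto r\with u$ for all $r\in\sQ$. Thus $\CO X$ is a complete $\sQ$-lattice. Each $\lambda\in\sQ^X$ has a largest open set $\lambda^\circ$ below it, and $\sub(u,\lambda^\circ)=\sub(u,\lambda)$ for open $u$. A \emph{base} is a family $\{u_a\}$ of open sets such that every open set has the form $\bv_ar_a\with u_a$. A map $f$ is \emph{continuous} if $u\circ f$ is open for each open $u$. A \emph{subspace} is a subset equipped with the restrictions of the open sets.

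The \emph{specialization $\sQ$-order} is
\[\Omega X(x,y)=\bw_{u\in\CO X}u(x)\ra u(y).\]
It suffices to let $u$ range over a base. Open sets are coweights of $\Omega X$, and continuous maps are $\sQ$-functors. We call $X$ \emph{separated} if $\Omega X$ is.

The neighborhood system of a point $x$ is recorded by the weight $\ev_x\colon u\mapsto u(x)$ of $(\CO X)^\op$.

\begin{defn}
A $\sQ$-interior space $X$ is a \emph{$\Phi$-space} if $\ev_x\in\Phi((\CO X)^\op)$ for every $x\in X$.
\end{defn}

\begin{exmp}\label{cns}
By Lemma \ref{cauchy}, $X$ is a $\CD$-space if and only if each point $x$ has a filtered family $\fN\subseteq\CO X$ with $u(x)=\bv_{\nu\in\fN}\sub(\nu,u)$ for all open $u$. Equivalently, each point has a filtered family $\fN\subseteq\sQ^X$ with
\begin{equation}\label{conical}
\lambda^\circ(x)=\bv_{\nu\in\fN}\sub(\nu,\lambda)\qquad(\lambda\in\sQ^X).
\end{equation}
Indeed, the first condition gives \eqref{conical} on taking $u=\lambda^\circ$. Conversely, \eqref{conical} gives $\nu^\circ(x)\geq k$ for $\nu\in\fN$, hence $u(x)\geq\sub(\nu^\circ,u)\geq\sub(\nu,u)$, so the family $\{\nu^\circ\}$ satisfies the first condition.

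Equation \eqref{conical} says that the neighborhood system of $x$ is \emph{conical}. If $\sQ$ is meet continuous, it implies that the interior preserves finite meets. So for integral and meet continuous $\sQ$, the $\CD$-spaces are the stratified $\sQ$-topological spaces with conical neighborhood systems, the \emph{CNS spaces} of \cite{LZ18}. For $\sQ=\{0,1\}$ they are the topological spaces.
\end{exmp}

\begin{lem}\label{construct}
Let $A$ be a $\sQ$-ordered set, $X$ a set, and $n\colon X\lra\Phi A$ a map. Put $\hat a(x)=n(x)(a)$. Then $\{\hat a\}_{a\in A}$ is a base of a $\Phi$-space structure on $X$, and $\Omega X(x,y)=\sub(nx,ny)$.
\end{lem}

\begin{proof}
The map $\beta\colon A\lra(\CO X)^\op$, $a\mapsto\hat a$, is a $\sQ$-functor because each $n(x)$ is a weight. For open $u$,
\[\beta^\ra(nx)(u)=\bv_a\hat a(x)\with\sub(\hat a,u)=u(x),\]
since $u$ is a join of multiples of the $\hat a$. So $\ev_x=\beta^\ra(nx)$ belongs to $\Phi$. The last assertion is clear.
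\end{proof}

We use three instances of this lemma.
\begin{enumerate}[label=(\alph*)]
\item Taking $n=\ev$ on a subset of a $\Phi$-space shows that subspaces of $\Phi$-spaces are $\Phi$-spaces.
\item Taking $n=\id$ makes $\Phi A$ a $\Phi$-space with $\Omega\Phi A=\Phi A$.
\item Taking $n=\sy$ makes $A$ a $\Phi$-space $\Gamma A$ whose open sets are all the coweights, with $\Omega\Gamma A=A$. If $A\subseteq B$ carries the induced $\sQ$-order, then $\Gamma A$ is a subspace of $\Gamma B$, because a coweight $u$ of $A$ extends to $\bv_au(a)\with B(a,-)$.
\end{enumerate}

A coweight $u$ of a complete $\sQ$-lattice $X$ is \emph{$\Phi$-Scott open} (cf.\ \cite{LZZ20}) if
\[u(\sup\phi)=\bv_{x\in X}\phi(x)\with u(x)\qquad(\phi\in\Phi X).\]
These coweights are the open sets of a $\sQ$-interior space $\Sigma X$. For $\Phi=\CD$ they are the coweights that preserve directed joins.

\begin{lem}\label{sigma}
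If $X$ is a $\Phi$-continuous $\sQ$-lattice, then $\{w(a,-)\}_{a\in X}$ is a base of $\Sigma X$. Moreover, $\Sigma X$ is a $\Phi$-space and $\Omega\Sigma X=X$.
\end{lem}

\begin{proof}
Since $\sd$ is a $\sQ$-functor, each $w(a,-)$ is a coweight. Let $\phi\in\Phi X$. By admissibility, $\psi=\bv_x\phi(x)\with\sd x$ lies in $\Phi X$. For all $\chi\in\Phi X$,
\[\sub(\psi,\chi)=\bw_x\phi(x)\ra X(x,\sup\chi)=X(\sup\phi,\sup\chi)=\sub(\sd\sup\phi,\chi).\]
Hence $\psi=\sd\sup\phi$, which says that each $w(a,-)$ is $\Phi$-Scott open. If $u$ is $\Phi$-Scott open, then $u(x)=u(\sup\sd x)=\bv_au(a)\with w(a,x)$, so the $w(a,-)$ form a base. Now apply Lemma \ref{construct} with $n=\sd$.
\end{proof}

\section{Injective $\Phi$-spaces}

A $\Phi$-space $Z$ is \emph{injective} if, for every $\Phi$-space $X$, every continuous map from a subspace of $X$ to $Z$ extends continuously to $X$.

\begin{thm}\label{scott}
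Let $\sQ$ be a quantale and $\Phi$ an admissible class of weights. A separated $\Phi$-space $Z$ is injective if and only if $\Omega Z$ is a $\Phi$-continuous $\sQ$-lattice and $Z=\Sigma\Omega Z$.

Moreover, $\Omega$ and $\Sigma$ are mutually inverse isomorphisms between the category of separated injective $\Phi$-spaces and the category of $\Phi$-continuous $\sQ$-lattices with the $\sQ$-functors that preserve suprema of weights in $\Phi$.
\end{thm}

We need two lemmas.

\begin{lem}\label{extend}
If $Z$ is a $\Phi$-continuous $\sQ$-lattice, then $\Sigma Z$ is injective.
\end{lem}

\begin{proof}
Let $Y$ be a subspace of a $\Phi$-space $X$ and let $f\colon Y\lra\Sigma Z$ be continuous. By \eqref{limit}, $h(u)=\langle u|_Y,f\rangle$ defines a $\sQ$-functor $h\colon(\CO X)^\op\lra Z$. So $h^\ra\ev_x\in\Phi Z$ for each $x\in X$. Put
\[g(x)=\sup h^\ra\ev_x=\bv_{u\in\CO X}u(x)\otimes h(u).\]
If $s$ is $\Phi$-Scott open, then $s(gx)=\bv_uu(x)\with s(hu)$. Thus $s\circ g=\bv_us(hu)\with u$ is open, and $g$ is continuous.

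Let $y\in Y$. Since $h(u)\leq u(y)\cote f(y)$, we have $g(y)\leq f(y)$. Conversely, let $a\in Z$. By Lemma \ref{sigma}, $w(a,f-)$ is open in $Y$, so it equals $u|_Y$ for some $u\in\CO X$. As $u|_Y\leq Z(a,f-)$, \eqref{limit} gives $a\leq h(u)$. Hence $w(a,fy)\otimes a\leq u(y)\otimes h(u)\leq g(y)$. The join over all $a$ gives $f(y)\leq g(y)$.
\end{proof}

\begin{lem}\label{detect}
Let $Z$ be a $\sQ$-interior space, $\phi$ a weight of $\Omega Z$, and $z\in Z$. If $u(z)=\bv_x\phi(x)\with u(x)$ for all open $u$, then $z$ is a supremum of $\phi$.
\end{lem}

\begin{proof}
For all $y$ we have $\Omega Z(z,y)=\bw_u\bw_x\phi(x)\ra(u(x)\ra u(y))=\sub(\phi,\sy y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scott}]
Sufficiency is Lemma \ref{extend}. Let $Z$ be separated and injective. We write $Z$ also for $\Omega Z$.

\textbf{Step 1}. $Z$ is a complete $\sQ$-lattice. The identity $\Gamma Z\lra Z$ is continuous, and $\sy$ embeds $\Gamma Z$ as a subspace of $\Gamma\CP Z$. An extension $\Gamma\CP Z\lra Z$ is a $\sQ$-functor that retracts $\CP Z$ onto $Z$.

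\textbf{Step 2}. Every open set is $\Phi$-Scott open. Let $A=(\CO Z)^\op$. The map $z\mapsto\ev_z$ is injective and satisfies $\hat u(\ev_z)=u(z)$, so it embeds $Z$ as a subspace of $\Phi A$. Choose a continuous map $\rho\colon\Phi A\lra Z$ with $\rho(\ev_z)=z$. Every open set $U$ of $\Phi A$ satisfies
\begin{equation}\label{linear}
U\Big(\bv_ir_i\with\psi_i\Big)=\bv_ir_i\with U(\psi_i)
\end{equation}
whenever the $\psi_i$ and $\bv_ir_i\with\psi_i$ lie in $\Phi A$, since the basic open sets $\hat u$ do.

Let $\phi\in\Phi Z$. Both $Z$ and $A$ are complete, and $\ev\colon Z\lra\Phi A$ is a $\sQ$-functor. So $\psi=\bv_x\phi(x)\with\ev_x$ lies in $\Phi A$. Applying \eqref{linear} to $U=u\circ\rho$ gives $u(\rho\psi)=\bv_x\phi(x)\with u(x)$ for each $u\in\CO Z$. By Lemma \ref{detect}, $\rho\psi=\sup\phi$. So $u$ is $\Phi$-Scott open.

\textbf{Step 3}. $Z$ is $\Phi$-continuous. Define a $\sQ$-functor $h=\rho\circ\sy\colon A\lra Z$, and put $\sd z=h^\ra\ev_z\in\Phi Z$. Since $\ev_z=\bv_{v\in A}v(z)\with\sy v$, equation \eqref{linear} gives
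\[u(z)=\bv_{v\in A}v(z)\with u(hv)=\bv_{a\in Z}\sd(z)(a)\with u(a)\]
for all open $u$. Thus $\sup\sd z=z$ by Lemma \ref{detect}, and so $\sub(\sd z,\phi)\leq Z(z,\sup\phi)$ for $\phi\in\Phi Z$.

For the reverse inequality, let $v\in A$. As $\rho$ is a $\sQ$-functor, $v(x)=\sub(\sy v,\ev_x)\leq Z(hv,x)$. By Step 2,
\[v(z)\with Z(z,\sup\phi)\leq v(\sup\phi)=\bv_x\phi(x)\with v(x)\leq\bv_x\phi(x)\with Z(hv,x)\leq\phi(hv).\]
Hence $Z(z,\sup\phi)\leq\sub(\ev_z,\phi\circ h)=\sub(\sd z,\phi)$.

\textbf{Step 4}. If $s$ is $\Phi$-Scott open, then $s(z)=s(\sup\sd z)=\bv_vv(z)\with s(hv)$, so $s$ is open. With Step 2 this gives $Z=\Sigma\Omega Z$.

It remains to compare the morphisms. A $\sQ$-functor that preserves suprema of weights in $\Phi$ is clearly continuous for the $\Phi$-Scott open sets. Conversely, let $f\colon\Sigma X\lra\Sigma Y$ be continuous, with $X$ and $Y$ both $\Phi$-continuous. Then $f$ is a $\sQ$-functor by Lemma \ref{sigma}. For $\phi\in\Phi X$ and open $u$ we have $u(f\sup\phi)=\bv_x\phi(x)\with u(fx)=\bv_yf^\ra\phi(y)\with u(y)$. So $f\sup\phi=\sup f^\ra\phi$ by Lemma \ref{detect}.
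\end{proof}

Lemma \ref{cauchy} and Example \ref{cns} now yield the enriched form of Scott's theorem.

\begin{cor}\label{cnsscott}
Let $\sQ$ be integral and meet continuous, for instance $[0,1]$ with any left continuous t-norm. The separated injective CNS spaces are exactly the continuous $\sQ$-lattices with their Scott $\sQ$-topology.
\end{cor}

\begin{rem}
The $\Phi$-spaces are the smallest setting that contains the subspaces of domains. To be precise, let $\Phi$ be saturated. Call a separated $X$ a $\Phi$-domain if $\sup\colon\Phi X\lra X$ exists and has a left adjoint. The definition of $\Sigma X$ and the proof of Lemma \ref{sigma} apply to these, so their subspaces are $\Phi$-spaces. Conversely, $\Phi A$ is a $\Phi$-domain \cite[Proposition 3.3]{LZ20} in which suprema of weights in $\Phi$ are computed pointwise, so the $\hat a$ form a base of $\Sigma\Phi A$. By the embedding in Step 2, the separated $\Phi$-spaces are exactly the subspaces of $\Phi$-domains.
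\end{rem}

\begin{exmp}
For the \L ukasiewicz t-norm, a stratified $\sQ$-topology is conical if and only if it is closed under $u\mapsto r\ra u$ for all $r$; see \cite[Section 5]{LZZ21}. Negation turns such topologies into strong cotopologies, which are the $[0,1]$-approach structures \cite[Proposition 4.7]{YZ}. So Corollary \ref{cnsscott} contains the positive part of \cite[Theorem 6.17]{YZ}.
\end{exmp}

\section{Round filters and monadicity}

\begin{SA}
From here on $\sQ$ is a continuous quantale, not necessarily integral, and $\Phi=\CD$.
\end{SA}

A \emph{homomorphism} of continuous $\sQ$-lattices is a Scott continuous right adjoint. Let $\conlat$ be the resulting category.

\begin{thm}\label{monadic}
The forgetful functors from $\conlat$ to $\QOrd$ and to the category of sets are monadic. The free continuous $\sQ$-lattice on $A$ is the lattice $\CR A$ of round filters defined below.
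\end{thm}

We first restate the criterion \cite[Proposition 4.11]{LZ20} in terms of the action.

\begin{lem}\label{criterion}
For a complete $\sQ$-lattice $X$ the following are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item $X$ is a continuous $\sQ$-lattice.
\item $X_0$ is continuous, and $s\otimes y\ll r\otimes x$ whenever $s\ll r$ and $y\ll x$.
\item $X_0$ is continuous, and $r\cote\bv E\leq\bv_{e\in E}s\cote e$ whenever $s\ll r$ and $E$ is directed.
\end{enumerate}
In this case $\sd x=\bv_{y\ll x}X(-,y)$. Moreover, $z\ll r\otimes x$ if and only if $z\leq s\otimes y$ for some $s\ll r$ and $y\ll x$.
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$ Write $\sd x=\phi_D$, so that $\bv D=x$. Let $a\in D$ and $s\ll r$. If $r\otimes x\leq\bv E$ with $E$ directed, then $r\leq\sub(\phi_D,\phi_E)\leq\bv_{e\in E}X(a,e)$, so $s\otimes a\leq e$ for some $e\in E$. Thus $s\otimes a\ll r\otimes x$. For $r=k$ this shows that $x$ is a join of elements way below it. Every $y\ll x$ lies below some $a\in D$, so (2) follows.

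$(2)\Rightarrow(3)$ If $y\ll r\cote\bv E$, then $s\otimes y\ll\bv E$, so $y\leq s\cote e$ for some $e\in E$.

$(3)\Rightarrow(1)$ Put $\sd x=\bv_{y\ll x}X(-,y)$. Its supremum is $x$, so $\sub(\sd x,\phi_E)\leq X(x,\bv E)$. Let $r=X(x,\bv E)$, $s\ll r$ and $y\ll x$. By (3), $y\leq s\cote e$ for some $e\in E$, so $s\leq\phi_E(y)$. Hence $r\leq\bw_{y\ll x}\phi_E(y)=\sub(\sd x,\phi_E)$.

The last assertion holds because $r\otimes x$ is the directed join of the elements $s\otimes y$.
\end{proof}

Fix a $\sQ$-ordered set $A$. Let $L$ be the lattice of its coweights, ordered pointwise. It is closed under meets and under $\lambda\mapsto r\ra\lambda$. For $\lambda,\mu\in L$ write $\lambda\prec_0\mu$ if
\begin{enumerate}[label=(R\arabic*)]
\item $s\ra\lambda\leq\mu$ for some $s\ll k$;
\item whenever $s\ll r$ and $u\ll t$, there is some $v\ll r\with t$ with $v\ra\lambda\leq(s\with u)\ra\mu$.
\end{enumerate}
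A relation $R$ is \emph{interpolative} if $R\subseteq R\circ R$. Let $\prec$ be the union of all interpolative relations contained in $\prec_0$; it is again interpolative. This is the device that produces the completely below relation in a frame. The following properties hold:
\begin{enumerate}[label=(P\arabic*)]
\item $\lambda\prec\mu$ implies $\lambda\leq\mu$, and $\lambda'\leq\lambda\prec\mu\leq\mu'$ implies $\lambda'\prec\mu'$;
\item $1\prec1$, and $\lambda_1\prec\mu_1$, $\lambda_2\prec\mu_2$ imply $\lambda_1\wedge\lambda_2\prec\mu_1\wedge\mu_2$;
\item $\lambda\prec\mu$ implies $r\ra\lambda\prec r\ra\mu$.
\end{enumerate}
Each is immediate for $\prec_0$; for (P2), take the join of the two witnesses. They pass to $\prec$ because, in each case, the pairs asserted to be related form an interpolative subrelation of $\prec_0$.

\begin{defn}
A \emph{round filter} on $A$ is a nonempty upper set $\fF\subseteq L$, closed under binary meets, such that each $\mu\in\fF$ satisfies $\lambda\prec\mu$ for some $\lambda\in\fF$. Let $\CR A$ be the set of round filters, ordered by inclusion. For $r\in\sQ$ put
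\[r\act\fF=\up\{s\ra\lambda\mid s\ll r,\ \lambda\in\fF\}.\]
\end{defn}

\begin{lem}\label{round}
With the action $\act$, $\CR A$ is a continuous $\sQ$-lattice.
\end{lem}

\begin{proof}
By (P1) and (P2), the filter generated by a family of round filters is round, so $\CR A$ is a complete lattice. Its directed joins are unions. For $\lambda\in L$, the set $[\lambda]=\{\mu\mid\lambda\prec\mu\}$ is the largest round filter contained in $\up\lambda$. Each $\fF\in\CR A$ is the directed union of the $[\lambda]$ with $\lambda\in\fF$. It follows that $\CR A$ is a continuous lattice in which
\begin{equation}\label{wb}
\fG\ll\fF\iff\fG\subseteq\up\lambda\ \text{ for some }\lambda\in\fF.
\end{equation}

The set $r\act\fF$ is a filter, and it is round by (P3). The action preserves joins in $\fF$ because $s\ra-$ preserves meets. It preserves joins in $r$ because $(s\vee s')\ra\lambda=(s\ra\lambda)\wedge(s'\ra\lambda)$, and $v\ll\bv_ir_i$ holds exactly when $v$ is below a finite join of elements each way below some $r_i$. We have $k\act\fF\subseteq\fF$ trivially, and the reverse inclusion by (R1). Next,
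\[r\act(t\act\fF)=\up\{(s\with u)\ra\mu\mid s\ll r,\ u\ll t,\ \mu\in\fF\}.\]
This contains $(r\with t)\act\fF$, since each $v\ll r\with t$ lies below some such $s\with u$. It is contained in $(r\with t)\act\fF$ by (R2) and roundness. So $\CR A$ is a $\sQ$-module.

Finally, if $s\ll r$ and $\fG\subseteq\up\lambda$ with $\lambda\in\fF$, then $s\act\fG\subseteq\up(s\ra\lambda)$ and $s\ra\lambda\in r\act\fF$. By \eqref{wb}, condition (2) of Lemma \ref{criterion} holds.
\end{proof}

\begin{prop}\label{free}
The map $\eta\colon A\lra\CR A$, $\eta(a)=[A(a,-)]$, is a $\sQ$-functor. For each $\sQ$-functor $f\colon A\lra X$ into a continuous $\sQ$-lattice, there is a unique homomorphism $\pi\colon\CR A\lra X$ with $\pi\circ\eta=f$. It is given by $\pi(\fF)=\bv_{\lambda\in\fF}\langle\lambda,f\rangle$.
\end{prop}

\begin{proof}
A coweight $\mu$ lies above $A(a,-)$ if and only if $k\leq\mu(a)$. So $r\act\fG\subseteq\eta(a)$ if and only if $s\leq\lambda(a)$ for all $s\ll r$ and $\lambda\in\fG$. That is,
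\begin{equation}\label{key}
\CR A(\fG,\eta a)=\bw_{\lambda\in\fG}\lambda(a).
\end{equation}
In particular, $\CR A(\eta a,\eta b)\geq A(a,b)$. By \eqref{limit} and \eqref{key}, $\fG\subseteq\langle\lambda,\eta\rangle$ if and only if $\fG\subseteq\up\lambda$. Thus $[\lambda]=\langle\lambda,\eta\rangle$, and each $\fF$ is the directed join of the $\langle\lambda,\eta\rangle$ with $\lambda\in\fF$. So a homomorphism extending $f$ must be given by the stated formula.

For existence, put $x^f=X(x,f-)\in L$ for $x\in X$. Note that $(s\otimes x)^f=s\ra x^f$ and $(x\vee y)^f=x^f\wedge y^f$. We claim that
\[y\ll x\quad\text{implies}\quad x^f\prec y^f.\]
As $\ll$ is interpolative, it suffices to show that $x^f\prec_0y^f$. By Lemma \ref{criterion}, $y\leq s\otimes x$ for some $s\ll k$, which gives (R1). If $s\ll r$ and $u\ll t$, then two applications of that lemma give $(s\with u)\otimes y\ll(r\with t)\otimes x$. Hence $(s\with u)\otimes y\leq v\otimes x$ for some $v\ll r\with t$, which gives (R2).

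By the claim and interpolation, $\ell(x)=\up\{y^f\mid y\ll x\}$ is a round filter. The last assertion of Lemma \ref{criterion} shows that $\ell(r\otimes x)=r\act\ell(x)$. Since $y\leq\langle\lambda,f\rangle$ is equivalent to $\lambda\leq y^f$, and the join defining $\pi$ is directed,
\[\ell(x)\subseteq\fF\iff\text{each $y\ll x$ lies below $\langle\lambda,f\rangle$ for some $\lambda\in\fF$}\iff x\leq\pi(\fF).\]
Replacing $x$ by $r\otimes x$ gives $\CR A(\ell x,\fF)=X(x,\pi\fF)$. So $\pi$ is a right adjoint, and it obviously preserves directed unions. Finally, \eqref{key} gives
\[X(x,\pi\eta a)=\CR A(\ell x,\eta a)=\bw_{y\ll x}X(y,fa)=X(x,fa)\]
for all $x$, so $\pi\circ\eta=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monadic}]
By Proposition \ref{free}, both forgetful functors have left adjoints; for sets, take $A$ discrete. By Beck's theorem \cite[VI.7]{ML}, it remains to show that they create coequalizers of split pairs. The argument follows \cite[Proposition 5.24]{YZ}, which treats continuous t-norms over sets.

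By an \emph{operation} we mean a meet of some arity, a cotensor with some $r$, or the lower limit $\bv_i\bw_{j\geq i}y_j$ of nets over some directed set. Homomorphisms are exactly the maps that commute with all operations. Let $f,g\colon X\lra Y$ be homomorphisms. Let $h\colon Y\lra Z$, $i\colon Z\lra Y$ and $j\colon Y\lra X$ be maps with
\[hf=hg,\qquad hi=\id,\qquad fj=\id,\qquad gj=ih.\]
For an operation $\omega$ and a family $\vec y$ in $Y$ we have $h\omega(\vec y)=hf\omega(j\vec y)=hg\omega(j\vec y)=h\omega(ih\vec y)$. So $R=\{(y,y')\mid hy=hy'\}$ is closed under all operations in $Y\times Y$.

The first projection $R\lra Y$ preserves meets and cotensors. Its left adjoint is $y\mapsto(y,\kappa y)$, where $\kappa y$ is the least element of the $R$-class of $y$. Directed joins in $R$ are computed componentwise, so $\kappa$ is a Scott continuous $\sQ$-functor with $\kappa\kappa=\kappa\leq\id$. Its image $\kappa Y$ is closed under joins and tensors. It is a continuous lattice whose way below relation is inherited from $Y$. By Lemma \ref{criterion}, $\kappa Y$ is a continuous $\sQ$-lattice, and $\kappa\colon Y\lra\kappa Y$ is a surjective homomorphism with kernel $R$.

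Transporting this structure to $Z$ makes $h$ a homomorphism. Since $h$ is onto, no other structure does so. For the same reason, a map $m$ out of $Z$ commutes with all operations as soon as $mh$ does. Thus $h$ is the coequalizer of $f$ and $g$ in $\conlat$.

Now suppose the fork is split in $\QOrd$. For the given $\sQ$-order on $Z$, $h$ is a $\sQ$-functor with the section $i$. For the transported one, $h$ is a $\sQ$-functor with its left adjoint as a section. So the identity of $Z$ is a $\sQ$-functor in both directions, and the two $\sQ$-orders agree.
\end{proof}

Round filters also describe the subspaces of injective spaces. Below, a set $X$ is given the discrete $\sQ$-order, so that $L=\sQ^X$.

\begin{prop}\label{embed}
A separated $\CD$-space $X$ is a subspace of a separated injective one if and only if, for each $x\in X$, the family $\fN$ in \eqref{conical} can be taken to be a round filter.
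\end{prop}

\begin{proof}
Let $f\colon X\lra\Sigma Z$ be a subspace inclusion, with $Z$ a continuous $\sQ$-lattice. We show that the round filter $\ell(x)$ from the proof of Proposition \ref{free} works. If $y\ll x$, then $w(y,f-)$ is open, lies below $y^f$, and has value at least $k$ at $x$. So $\sub(y^f,\lambda)\leq\lambda^\circ(x)$. Conversely, write $\lambda^\circ=u\circ f$ with $u$ Scott open. Then $\lambda^\circ(x)=\bv_{y\ll x}u(y)\leq\bv_{y\ll x}\sub(y^f,\lambda)$.

Now let round filters $\fN_x$ satisfying \eqref{conical} be given. For $\lambda\in\sQ^X$ define $\tilde\lambda(\fF)=\bv_{\nu\in\fF}\sub(\nu,\lambda)$ on $\CR X$. This map preserves directed unions. It is a coweight, because $s\with\sub(\nu,\lambda)\leq\sub(s\ra\nu,\lambda)$. So it is Scott open. By \eqref{limit}, \eqref{wb} and \eqref{key},
\[w(\fG,\fF)=\bv_{\nu\in\fF}\CR X(\fG,[\nu])=\bv_{\nu\in\fF}\sub\Big(\nu,\bw\fG\Big).\]
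Hence the $\tilde\lambda$ form a base of $\Sigma\CR X$. Since $\tilde\lambda(\fN_x)=\lambda^\circ(x)$, the map $x\mapsto\fN_x$ embeds $X$ in $\Sigma\CR X$.
\end{proof}

\begin{cor}\label{enough}
For a continuous t-norm, every separated CNS space is a subspace of a separated injective one if and only if the t-norm satisfies {\rm(S)}.
\end{cor}

\begin{proof}
Assume (S). Then $s\ll r$ and $u\ll t$ imply $s\with u\ll r\with t$. Otherwise $s<r$, $u<t$, and $\with$ has a constant value $p>0$ on $[s,r]\times[u,t]$. At an inner point $(s',u')$ of this rectangle we have $s'\with u'<\min\{s',u'\}$, so $s'$ and $u'$ lie inside one summand. As $\with$ is locally constant there, this is a \L ukasiewicz summand beginning at $p$, contrary to (S).

So (R2) follows from (R1) on taking $v=s\with u$. Condition (R1) is interpolative, since each $s<1$ is below $s'\with s'$ for some $s'<1$. Thus $\prec$ is given by (R1) alone. If $\fN$ satisfies \eqref{conical}, then $\up\{s\ra\nu\mid s<1,\ \nu\in\fN\}$ is a round filter that also satisfies it.

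Now let $[p,q]$ be a \L ukasiewicz summand with $p>0$. Let $X=\Gamma A$, where $A=[0,1]$ with $A(a,b)=a\ra b$. Here $\lambda^\circ(1)=\sub(\id,\lambda)$. Suppose that a round filter $\fN$ satisfies \eqref{conical} at the point $1$. Then every member of $\fN$ lies above $\id$, and some $\mu\in\fN$ has $p\leq\sub(\mu,\id)$. So $\mu(a)\leq p\ra a=a$ for $a<p$. Choose $\lambda\in\fN$ with $\lambda\prec\mu$, and choose $p<s<r$ with $r\with r=p$. By (R2) with $u=s$ and $t=r$, there is some $v<p$ with $v\ra\lambda\leq p\ra\mu$. At the point $v$ this gives $1\leq p\ra v=v$, a contradiction.
\end{proof}

\section{Function spaces}

\begin{SA}
In this section $\sQ=([0,1],\with,1)$ for a continuous t-norm $\with$.
\end{SA}

Let $\Cont$ be the category of continuous $\sQ$-lattices and Scott continuous $\sQ$-functors, which we simply call \emph{morphisms}. The singleton is terminal, and morphisms from it to $X$ are the points of $X$. By Lemma \ref{criterion}, the product of $X$ and $Y$ is $X\times Y$ with the $\sQ$-order $X(x,x')\wedge Y(y,y')$.

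\begin{thm}\label{ccc}
The following statements are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\Cont$ is cartesian closed.
\item For every summand $[p,q]$ of $\with$ with $q<1$, there is a \L ukasiewicz summand beginning at $q$.
\end{enumerate}
\end{thm}

We refer to (2) as the \emph{condition (C)}.

\begin{exmp}
The G\"odel, product and \L ukasiewicz t-norms satisfy (C). Consider the t-norm that is of product type on $[0,1/2]$ and of \L ukasiewicz type on $[1/2,1]$. It satisfies (C) but not (S). Exchanging the two summands gives a t-norm that satisfies (S) but not (C).
\end{exmp}

The proof uses three lemmas. The first shows how a \L ukasiewicz summand controls the summand below it.

\begin{lem}\label{cotensor}
Assume {\rm(C)}. If $X$ is a continuous $\sQ$-lattice and $t$ is not idempotent, then $t\cote-\colon X\lra X$ preserves directed joins.
\end{lem}

\begin{proof}
Let $[p,q]$ be the summand containing $t$, and let $y\ll x$. We claim that $q\otimes y\ll q\otimes x$. This is trivial if $q=1$. Otherwise (C) provides $q<s<r$ with $s\with s=r\with r=q$, and Lemma \ref{criterion} gives $s\otimes(s\otimes y)\ll r\otimes(r\otimes x)$.

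Now $q\otimes x$ is the directed join of the $u\otimes x$ with $p<u<q$. By interpolation, $q\otimes y\ll u\otimes x$ for one such $u$. Since $t\with u<t$, continuity of $\with$ gives some $t'>t$ with $t'\with u\leq t$. By Lemma \ref{criterion} again,
\[t\otimes y=t\otimes(q\otimes y)\ll t'\otimes(u\otimes x)\leq t\otimes x.\]
So $t\otimes-$ preserves $\ll$. Therefore its right adjoint $t\cote-$ preserves directed joins.
\end{proof}

Let $X$ and $Y$ be continuous $\sQ$-lattices, and let $M$ be the set of all $\sQ$-functors $X\lra Y$, ordered pointwise. For $h\in M$ define $h_r\in M$ by
\[h_r(x)=r\cote h(r\otimes x).\]
Then $h_1=h$, $(h_r)_t=h_{r\with t}$ and $h\leq h_r$. The map $h\mapsto h_r$ preserves meets, and $h_0$ is the top element. If $s\leq r$, then $s=u\with r$ for some $u$, so $h_r\leq(h_u)_r=h_s$. Also
\[\bw_{s\ll r}h_s(x)\leq\bw_{s\ll r}s\cote h(r\otimes x)=h_r(x).\]
So $r\mapsto h_r$ turns joins into meets. By Proposition \ref{modules}, $M$ is a complete $\sQ$-lattice with cotensors $h_r$, and
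\begin{equation}\label{exp}
r\leq M(f,h)\iff r\otimes f(x)\leq h(r\otimes x)\ \text{ for all }x\in X.
\end{equation}
This is the usual exponential $\sQ$-order; see \cite{HR}. Let $Y^X\subseteq M$ be the set of morphisms, with the induced $\sQ$-order.

\begin{lem}\label{function}
$Y^X$ is a complete $\sQ$-lattice whose joins are pointwise. If {\rm(C)} holds, it is a continuous $\sQ$-lattice.
\end{lem}

\begin{proof}
Pointwise joins of morphisms are morphisms. For a monotone map $h\colon X_0\lra Y_0$, let $h^\flat(x)=\bv_{y\ll x}h(y)$ be the largest Scott continuous map below $h$. The operator $\flat$ preserves pointwise joins. By Lemma \ref{criterion},
\begin{equation}\label{flat}
h(s\otimes y)\leq h^\flat(r\otimes x)\qquad(s\ll r,\ y\ll x).
\end{equation}
If $h\in M$, then $s\otimes h(y)\leq h(s\otimes y)$. Taking joins over $s$ and $y$ in \eqref{flat} gives $r\otimes h^\flat(x)\leq h^\flat(r\otimes x)$, so $h^\flat\in Y^X$. If $f\in Y^X$ and $r\leq M(f,h)$, then $s\otimes f(y)\leq h(s\otimes y)$ for $s\ll r$. The same joins give $r\otimes f(x)\leq h^\flat(r\otimes x)$. Thus $M(f,h)=M(f,h^\flat)$, so $\flat$ is right adjoint to the inclusion $Y^X\lra M$. Hence $Y^X$ is complete, with meets $(\bw_ig^i)^\flat$ and cotensors $(g_r)^\flat$.

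The Scott continuous maps $X_0\lra Y_0$ form a continuous lattice \cite{Scott72}, whose meets are given by the same formula. So $(Y^X)_0$ is closed in that lattice under meets and directed joins, and is therefore continuous \cite[Section I-2]{Gierz}.

Assume (C). We verify condition (3) of Lemma \ref{criterion}. Let $g=\bv_ig^i$ be a directed join in $Y^X$ and let $s\ll r$. Since $\flat$ preserves pointwise joins, it suffices to show that $g_r\leq\bv_i(g^i)_s$ pointwise.

\textbf{Case 1}. $s$ is not idempotent. Then $g_r\leq g_s=\bv_i(g^i)_s$ by Lemma \ref{cotensor}, applied to $Y$.

\textbf{Case 2}. $s$ is idempotent. Then $s\with r=s$, so $s\otimes g^i(r\otimes x)\leq g^i(s\otimes x)$, that is, $g^i(r\otimes x)\leq s\cote g^i(s\otimes x)$. Using Lemma \ref{criterion} in $Y$, and then $s\with s=s$, we obtain
\[g_r(x)\leq\bv_is\cote g^i(r\otimes x)\leq\bv_is\cote g^i(s\otimes x)=\bv_i(g^i)_s(x).\qedhere\]
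\end{proof}

\begin{lem}\label{S}
Let $[p,q]$ be a summand with $q<1$, and suppose that no \L ukasiewicz summand begins at $q$. Then the chain $S=[p,q]\cup\{1\}$ is a continuous $\sQ$-lattice under the action
\[r\otimes x=\begin{cases}p,&r\leq p,\\ r\with x,&p\leq r\leq q,\\ x,&r>q.\end{cases}\]
\end{lem}

\begin{proof}
The hypothesis implies that $(q,1]$ is closed under $\with$. Indeed, if $q<s\leq t$ and $s\with t\leq q$, then $s\with s=q$, so $s$ lies inside a \L ukasiewicz summand beginning at $q$. Consequently, the map $[0,1]\lra S$ that collapses $[0,p]$ to $p$ and $(q,1]$ to $1$ preserves joins, $\with$ and the unit. So $S$ is a $\sQ$-module.

In the continuous lattice $S$, $y\ll x$ means that $y<x$, or $y=p$, or $x=1$. Let $s\ll r$ and $y\ll x$. We show that $s\otimes y\ll r\otimes x$. If $s\leq p$ or $y=p$, then $s\otimes y=p$. If $r>q$, then $s\otimes y\leq y\ll x=r\otimes x$. So let $p<s<r\leq q$ and $y>p$. If $x=1$, then $s\otimes y\leq s<r=r\otimes x$. If $x\leq q$, then $y<x$, and in a summand of either type we have $s\with y=p$ or $s\with y<r\with x$.
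\end{proof}

\begin{proof}[Proof of Theorem \ref{ccc}]
$(2)\Rightarrow(1)$ By Lemma \ref{function}, $Y^X$ is an object of $\Cont$. Let $W$ be a continuous $\sQ$-lattice and $F\colon W\times X\lra Y$ a map. Then $F$ is a morphism if and only if it is Scott continuous in each variable and
\[r\otimes F(z,x)\leq F(r\otimes z,r\otimes x)\qquad(r\in[0,1],\ z\in W,\ x\in X).\]
As $r\otimes z\leq z$, this inequality implies that each $F(z,-)$ is a $\sQ$-functor. By \eqref{exp}, it then says that $r\leq Y^X(F(z,-),F(r\otimes z,-))$. So $F$ is a morphism if and only if $z\mapsto F(z,-)$ is a morphism $W\lra Y^X$.

$(1)\Rightarrow(2)$ Suppose that (C) fails, and take $S$ as in Lemma \ref{S}. Assume that $\Cont$ contains an exponential $W$ of $S$ by $S$. The points of $W$ are the morphisms $S\lra S$. Evaluation is a morphism, so $W(f,g)\wedge S(x,x')\leq S(fx,gx')$. Taking $x'=s\otimes x$, we see that
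\begin{equation}\label{eval}
s\leq W(f,g)\quad\text{implies}\quad s\otimes f(x)\leq g(s\otimes x)\ \text{ for all }x\in S.
\end{equation}
Scott continuity of evaluation shows that directed joins in $W$ are pointwise.

The maps $\wedge,\vee\colon S\times S\lra S$ are morphisms, being Scott continuous adjoints of the diagonal. Let $f\leq g$ pointwise in $W$. Then $(z,x)\mapsto f(x)\vee(z\wedge g(x))$ is a morphism, and its transpose $S\lra W$ sends $p$ to $f$ and $1$ to $g$. So $f\leq g$ in $W_0$.

Let $m\colon S\lra W$ be the transpose of $\wedge$, and fix $p<s<r<q$. Then $m(1)=\id$ and $r\leq S(1,r)\leq W(\id,m(r))$. For $p<u<q$, let $g^u$ be the morphism $x\mapsto u\otimes(r\wedge x)$. By the preceding paragraph the $g^u$ form a chain in $W_0$, and their join is $m(r)$. Put $h^u=s\cote g^u$, computed in $W$. Since $W$ is continuous, Lemma \ref{criterion} gives
\[\id\leq r\cote m(r)\leq\bv_uh^u.\]
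On the other hand, $s\leq W(h^u,g^u)$. So \eqref{eval} gives
\[s\otimes h^u(1)\leq g^u(s)=u\with s<s.\]
Hence $h^u(1)\neq1$, that is, $h^u(1)\leq q$, for all $u$. Evaluating the directed join at $1$ yields $1\leq q$, a contradiction.
\end{proof}

\begin{cor}
If $\with$ satisfies {\rm(C)}, then every continuous $\sQ$-lattice $X$ is a retract in $\Cont$ of a continuous $\sQ$-lattice $Z$ with $Z\cong Z^Z$.
\end{cor}

\begin{proof}
We repeat Scott's construction \cite[Section 4]{Scott72}. Let $Z^{(0)}=X$ and $Z^{(n+1)}=(Z^{(n)})^{Z^{(n)}}$. Let $i_0(x)$ be the constant map with value $x$, let $j_0(f)=f(\bot)$, and put
\[i_{n+1}(f)=i_n\circ f\circ j_n,\qquad j_{n+1}(g)=j_n\circ g\circ i_n.\]
These are morphisms by Theorem \ref{ccc}, and $j_ni_n=\id$, $i_nj_n\leq\id$. So each $j_n$ is a homomorphism. By Theorem \ref{monadic}, the limit $Z$ of the $j_n$ in $\QOrd$ is a continuous $\sQ$-lattice, and the projections $j^n\colon Z\lra Z^{(n)}$ are homomorphisms. Their left adjoints $i^n$ are morphisms with $j^ni^n=\id$ and $\bv_ni^nj^n=\id$. The maps
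\[z\mapsto\bv_ni^n\circ j^{n+1}(z)\circ j^n,\qquad f\mapsto\bv_ni^{n+1}(j^n\circ f\circ i^n)\]
between $Z$ and $Z^Z$ are directed joins of morphisms, hence morphisms. They are mutually inverse by Scott's computation, which uses only the identities above and Scott continuity.
\end{proof}

Theorems \ref{scott} and \ref{monadic} cover all left continuous t-norms. It remains open which of these make $\Cont$ cartesian closed.

\end{document}
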